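\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\def\inn{\operatorname{Inn}}
\def\mlt{\operatorname{Mlt}}

\title[Loops with commuting inner mappings]{A short route from trilinear forms to loops with commuting inner mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Dr\'apal and Vojt\v{e}chovsk\'y used symmetric trilinear alternating forms to
turn groups of nilpotency class two into loops of nilpotency class three with
abelian inner mapping group. We give a short proof of their theorem, of its
converse, and of the general criterion behind it. All inner mappings of the
modified group have one common shape, so a single line of calculation decides
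whether they commute. We also prove that there are more than six million
pairwise nonisomorphic loops of this kind of order $128$.
\end{abstract}

\maketitle

\section{Introduction}

The inner automorphisms of a group commute exactly when the group has
nilpotency class at most two. For loops only one half of this statement
survives. Bruck \cite{Bruck} proved that class two forces the inner mapping
group to be abelian, and some sixty years later Cs\"org\H{o} \cite{Csorgo}
found a loop of order $128$ and class three whose inner mapping group is
abelian as well. Her loop is defined on a transversal in a group of order
$8192$.

Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV1} explained this example by a general
theory. They change the product of a group $G$ to $x*y=xy\mu(x,y)$, where $\mu$
takes central values, and they determine when the new loop has commuting inner
mappings and class three. For $G$ of class two this happens precisely when a
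certain triadditive mapping derived from $\mu$ is symmetric and nontrivial.
Their main result is that every nontrivial symmetric trilinear alternating form
over the two-element field can be realized in this way, with many free
parameters.

The sequel \cite{DV2} takes over the criterion of \cite{DV1} and shows that the
method gives no examples of odd order or of order below $128$. Examples in
special varieties were found by Dr\'apal and Kinyon \cite{DK} (a Buchsteiner
loop of order $128$) and by Nagy and Vojt\v{e}chovsk\'y \cite{NV} (a Moufang
loop of order $2^{14}$). See \cite{KVV} for the wider problem.

The only proof of the general theorem known to us is the original one. It
computes the left, right and middle inner mappings separately and checks the
six resulting commutation laws with the help of associator calculus. It then
extracts the form using the Hall--Witt identity, and builds $\mu$ from the form
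in three stages.

We avoid generators of the inner mapping group altogether. Every translation of
the modified group has the shape $z\mapsto azb\,\varphi(z)$, with $\varphi$
central. The idea is to record only how $\varphi$ varies along the cosets of a
subgroup $N\ge G'$, and to forget its values on a transversal. This information
is preserved by composition, so it is available for the whole multiplication
group. It also suffices, because conjugation never moves an element out of its
coset modulo $N$. Neither associators nor the Hall--Witt identity appear, and
the free parameters of \cite{DV1} are among the values that were forgotten.

Section \ref{Sc:Modifications} proves the criterion and its consequences, and
Section \ref{Sc:Forms} proves the main theorem, Theorem \ref{Th:Main}. Together
they replace Sections 4 and 5 of \cite{DV1}. The setting, the statements about
commutativity and nilpotency class, and the formula for $\mu$ come from
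\cite{DV1,DV2}; our contribution is the proof by way of Lemmas
\ref{Lm:Types} and \ref{Lm:Shape}. Placing the multiplication group of an
extension inside a wreath product is a classical device (compare Bruck's result
\cite{Bruck} that finite nilpotent loops have solvable multiplication groups),
and Lemma \ref{Lm:Types} singles out a suitable subgroup of that wreath
product. Section \ref{Sc:Examples} gives a closed formula for one example and a
lower bound on the number of examples. We do not revisit the machine
computations of \cite{DV1}, or the extension theory that led its authors to the
construction. The theorem depends on neither.

\subsection{Notation and background}

A \emph{loop} is a set $Q$ with a binary operation $*$ and a neutral element
$1$ such that all translations $L_x:z\mapsto x*z$ and $R_x:z\mapsto z*x$ are
bijective. The translations generate the \emph{multiplication group} $\mlt Q$,
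and the stabilizer of $1$ in $\mlt Q$ is the \emph{inner mapping group}
$\inn Q$. The \emph{center} $Z(Q)$ is the set of points fixed by $\inn Q$.
These are the standard definitions, equivalent to those used in \cite{DV1}.
Subgroups of $Z(Q)$ are normal in $Q$. The trivial loop has \emph{nilpotency
class} zero, and $Q$ has class at most $k+1$ if $Q/Z(Q)$ has class at most $k$.

Juxtaposition, conjugates $z^x=x^{-1}zx$ and commutators $[z,x]=z^{-1}z^x$
always refer to a group operation. Mappings are composed from right to left. A
mapping of three group variables into an abelian group is \emph{triadditive} if
it is a homomorphism in each variable, \emph{symmetric} if it is invariant
under permutations of the variables, and \emph{alternating} if it equals $1$
whenever two variables agree.

\section{Modified groups}\label{Sc:Modifications}

In this section $G$ is a group with normal subgroups $Z\le K\le N$ such that
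\begin{displaymath}
    Z\le Z(G),\qquad G'\le N,\qquad N/K\le Z(G/K).
\end{displaymath}
We fix a mapping $\mu:G\times G\to Z$ that depends only on the cosets of its
arguments modulo $K$, and we assume that
\begin{equation}\label{Eq:Mu}
    \mu(xy,z)=\mu(x,z)\mu(y,z),\qquad \mu(x,yz)=\mu(x,y)\mu(x,z)
\end{equation}
whenever one of $x$, $y$, $z$ lies in $N$. (In \cite{DV1} the group $N$ is also
abelian, which was noted to be unnecessary in \cite{DV2}.) Put
\begin{displaymath}
    x*y=xy\mu(x,y),\qquad \delta(x,y)=\mu(x,y)\mu(y,x)^{-1},\qquad
    f(x,y,z)=\delta([x,y],z),
\end{displaymath}
and let $Q=(G,*)$. By \eqref{Eq:Mu} we have $\mu(1,x)=\mu(x,1)=1$, so $1$ is
neutral in $Q$.

\subsection{The shape of inner mappings}

For $a$, $b\in G$, let $\Phi(a,b)$ be the set of all $\varphi:G\to Z$ that are
constant on the cosets of $K$ and satisfy
\begin{displaymath}
    \varphi(zn)=\varphi(z)\,\mu(a,n)\mu(n,b)\qquad(z\in G,\ n\in N).
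\end{displaymath}
A mapping $z\mapsto azb\,\varphi(z)$ with $\varphi\in\Phi(a,b)$ is said to have
\emph{type} $(a,b)$. Types need not be unique.

\begin{lemma}\label{Lm:Types}
The mappings that have a type form a group of permutations of $G$. Moreover,
$Q$ is a loop and this group contains $\mlt Q$.
\end{lemma}
\begin{proof}
For $n\in N$, both $\mu(-,n)$ and $\mu(n,-)$ are homomorphisms. So, under
pointwise operations, $\Phi(a,b)\Phi(c,d)\subseteq\Phi(ca,bd)$ and
$\Phi(a,b)^{-1}=\Phi(a^{-1},b^{-1})$. Since $N/K$ is central in $G/K$, each
$\Phi(a,b)$ is also closed under the substitutions $z\mapsto uzv$, where $u$,
$v\in G$.

Let $\alpha(z)=azb\,\varphi(z)$ and $\gamma(z)=czd\,\psi(z)$ with
$\varphi\in\Phi(a,b)$ and $\psi\in\Phi(c,d)$. As $Z\le K\cap Z(G)$, we get
\begin{displaymath}
    \gamma\alpha(z)=ca\,z\,bd\;\varphi(z)\psi(azb),
\end{displaymath}
so $\gamma\alpha$ has type $(ca,bd)$. The identity has type $(1,1)$, and the
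choice $c=a^{-1}$, $d=b^{-1}$, $\psi(z)=\varphi(a^{-1}zb^{-1})^{-1}$ gives a
left inverse of $\alpha$. This proves the first claim. By \eqref{Eq:Mu}, $L_a$
has type $(a,1)$ and $R_b$ has type $(1,b)$, which proves the second.
\end{proof}

\begin{lemma}\label{Lm:Shape}
For every $\alpha\in\inn Q$ there are $x\in G$ and $\varphi:G\to Z$ such that
\begin{equation}\label{Eq:Shape}
    \alpha(z)=z^x\varphi(z),\qquad \varphi(zn)=\varphi(z)\delta(n,x)
    \qquad(z\in G,\ n\in N).
\end{equation}
Every $x\in G$ occurs for some $\alpha\in\inn Q$.
\end{lemma}
\begin{proof}
Write $\alpha(z)=azx\,\psi(z)$ with $\psi\in\Phi(a,x)$. From $\alpha(1)=1$ we
get $a=cx^{-1}$ with $c\in Z$. Hence $\mu(a,n)\mu(n,x)=\delta(n,x)$, and we can
take $\varphi=c\psi$. For the last claim, $L_x^{-1}R_x$ fixes $1$ and has type
$(x^{-1},x)$.
\end{proof}

The criterion \cite[Proposition 4.6]{DV1} now follows at once.

\begin{proposition}\label{Pr:Criterion}
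The group $\inn Q$ is abelian if and only if
\begin{equation}\label{Eq:Criterion}
    z^{yx}f(z,y,x)=z^{xy}f(z,x,y)\qquad\text{for all $x$, $y$, $z\in G$.}
\end{equation}
\end{proposition}
\begin{proof}
Take inner mappings $\alpha(z)=z^x\varphi(z)$ and $\gamma(z)=z^y\psi(z)$ as in
\eqref{Eq:Shape}. Since $\gamma(z)=zn$ for $n=[z,y]\psi(z)\in N$, and
$\psi(z)\in Z\le K$, we have
\begin{equation}\label{Eq:Product}
    \alpha\gamma(z)=z^{yx}f(z,y,x)\,\varphi(z)\psi(z).
\end{equation}
The factor $\varphi(z)\psi(z)$ is the same for $\gamma\alpha$, and all pairs
$x$, $y$ occur.
\end{proof}

\subsection{The nilpotency class and the form}

In \eqref{Eq:Shape} we have $\varphi(1)=1$, so $\alpha(n)=n^x\delta(n,x)$ for
$n\in N$. Therefore, for $n\in N$,
\begin{equation}\label{Eq:Center}
    n\in Z(Q)\quad\text{if and only if}\quad
    [n,x]\delta(n,x)=1\text{ for all }x\in G.
\end{equation}
In particular $Z\le Z(Q)$, and $Q/Z=G/Z$ by the definition of $*$.

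\begin{lemma}\label{Lm:Class}
Suppose that $\inn Q$ is abelian. Then $G$ and $Q$ have class at most three.
The class of $Q$ is at most two if and only if $[[x,y],z]f(x,y,z)=1$ for all
$x$, $y$, $z\in G$.
\end{lemma}
\begin{proof}
By \eqref{Eq:Criterion}, the inner automorphisms of the group $G/Z=Q/Z$
commute. So this group has class at most two, which gives the first claim. Its
quotient $Q/Z(Q)$ is abelian if and only if $Z(Q)$ contains every $[x,y]$. Now
apply \eqref{Eq:Center}.
\end{proof}

The mapping $f$ is always triadditive. Indeed, $[x,y]K\in N/K$ is a
homomorphism in each of $x$, $y$, because $G/K$ has class at most two, and the
restriction of $\delta$ to $N\times G$ is a homomorphism in each variable, by
\eqref{Eq:Mu}. Expanding $f(xy,xy,z)=1$, we find that
\begin{equation}\label{Eq:Skew}
    f(x,x,z)=1,\qquad f(y,x,z)=f(x,y,z)^{-1}.
\end{equation}
The next theorem contains Corollary 4.12 and Proposition 4.13 of \cite{DV1}.

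\begin{theorem}\label{Th:Form}
Any two of the following conditions imply the third:
\begin{enumerate}
\item[(i)] $\inn Q$ is abelian,
\item[(ii)] $G$ has class at most two,
\item[(iii)] $f(z,x,y)=f(z,y,x)$ for all $x$, $y$, $z\in G$.
\end{enumerate}
If they hold, then $f$ induces a symmetric alternating triadditive mapping
$(G/N)^3\to\{c\in Z;\;c^2=1\}$, and $Q$ has class three if and only if $f$ is
nontrivial.
\end{theorem}
\begin{proof}
Condition (ii) says that $z^{yx}=z^{xy}$ identically, so the first claim is
Proposition \ref{Pr:Criterion}. Assume (i)--(iii). Using (iii) and
\eqref{Eq:Skew} in turn,
\begin{displaymath}
    f(x,y,z)=f(x,z,y)=f(z,x,y)^{-1}.
\end{displaymath}
Thus a cyclic shift of the variables inverts $f$, and three shifts give
$f=f^{-1}$. By (iii) and \eqref{Eq:Skew}, $f$ is then symmetric and
alternating. For $n\in N$ we have $[n,y]\in K$ and so $f(n,y,z)=1$; hence $f$
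is defined modulo $N$. The last claim is Lemma \ref{Lm:Class}, since
$[[x,y],z]=1$.
\end{proof}

Although we shall not need it, let us recover the form in which
\cite[Proposition 4.11]{DV1} states Lemma \ref{Lm:Class}. Let $\inn Q$ be
abelian and put $c=[x,y]$. Since $G/Z$ has class at most two, $[c,-]$ is a
homomorphism into $Z$, and so it is constant on conjugacy classes. Hence
$z^{xy}=(z^{yx})^c=z^{yx}[c,z]^{-1}$. Substituting this into
\eqref{Eq:Criterion} and using \eqref{Eq:Skew}, we obtain
\begin{displaymath}
    [[x,y],z]f(x,y,z)=f(x,y,z)f(y,z,x)f(z,x,y).
\end{displaymath}

\section{From trilinear forms to loops}\label{Sc:Forms}

We use the data of \cite[Section 5]{DV1}. Thus $H$ is a group of class two with
$M=H'=Z(H)$. Both $H/M$ and $M$ are elementary abelian $2$-groups, with
respective bases $e_1M,\dots,e_dM$ and $[e_i,e_j]$, $1\le i<j\le d$. Further,
$A=\{1,-1\}$, and $\omega:(H/M)^3\to A$ is a symmetric trilinear alternating
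form. Finally, $G$ is a group of class two with $A\le Z(G)$ and $G/A=H$, for
instance $G=A\times H$. A mapping defined on a factor group is also regarded as
a mapping on the group itself.

For $w\in H$, let $\beta(-,w):M\to A$ be the homomorphism that sends
$[e_i,e_j]$ to $\omega(e_i,e_j,w)$ for all $i<j$. Then $\beta(m,-)$ is a
homomorphism on $H/M$ for each $m\in M$, and
\begin{equation}\label{Eq:Beta}
    \beta([u,v],w)=\omega(u,v,w),
\end{equation}
because both sides are alternating bilinear in $uM$, $vM$ and agree on pairs of
basis elements.

Choose a transversal $T$ to $M$ in $H$ with $1\in T$, and any mapping
$\tau:T\times T\to A$ with $\tau(1,t)=\tau(t,1)=1$ for all $t\in T$. Define
\begin{equation}\label{Eq:Def}
    \mu(mt,m't')=\beta(m,t')\,\tau(t,t')\qquad(m,m'\in M,\ t,t'\in T),
\end{equation}
and let $Q_\tau$ be the set $G$ with the product $x*y=xy\mu(x,y)$.

\begin{theorem}\label{Th:Main}
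For every choice of the above data, $Q_\tau$ is a loop, its mapping $f$ equals
$\omega$, and $\inn Q_\tau$ is an elementary abelian $2$-group. The loop
$Q_\tau$ has nilpotency class three if and only if $\omega$ is nontrivial.
\end{theorem}
\begin{proof}
For $x$, $y\in H$ and $n\in M$, definition \eqref{Eq:Def} gives
\begin{align*}
    \mu(n,y)&=\beta(n,y), & \mu(nx,y)&=\mu(n,y)\mu(x,y),\\
    \mu(x,n)&=1, & \mu(x,ny)&=\mu(x,n)\mu(x,y).
\end{align*}
The left column shows that $\mu(n,-)$ and $\mu(-,n)$ are homomorphisms. As $M$
is central, the right column gives the other cases of \eqref{Eq:Mu}. So Section
\ref{Sc:Modifications} applies to $G$, with $Z=K=A$ and with $N=G'A$, the
preimage of $M$. The left column also shows that $\delta(n,y)=\beta(n,y)$,
whence $f=\omega$ by \eqref{Eq:Beta}. By Theorem \ref{Th:Form}, $\inn Q_\tau$
is abelian, and the class is three exactly when $\omega$ is nontrivial.

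Finally, \eqref{Eq:Product} yields
$\alpha^2(z)=z^{x^2}\omega(z,x,x)\varphi(z)^2=z$ for every inner mapping
$\alpha$, since $x^2\in N\le Z(G)$.
\end{proof}

If $T=\{t_1=1,t_2,\dots,t_k\}$, then the loops of \cite[Section 5]{DV1} are
those $Q_\tau$ with $\tau(t_j,t_i)=1$ for all $i<j$. The two families of free
parameters used there are the entries of $\tau$ above and on the diagonal.
General $\tau$ is covered by the parameter sets of \cite[Section 5]{DV2}.

The construction in \cite{DV1} is carried out for $G=A\times H$, with a remark
that other extensions of $A$ by $H$ may be used. Theorem \ref{Th:Main} includes
every extension for which this is true. Indeed, the proof that $f=\omega$ does
not use the class of $G$, so by Theorem \ref{Th:Form} the inner mappings
commute only if $G$ has class two.

\section{Examples of order $128$}\label{Sc:Examples}

In this section $d=3$, $\omega=(-1)^{\det}$ and $G=A\times H$. Then $|H|=64$,
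and each $Q_\tau$ is a loop of order $128$ and class three with commuting inner
mappings.

\subsection{A closed formula}

For $u$, $v\in\mathbb F_2^3$ let $\kappa(u,v)=(u_3v_2,\,u_3v_1,\,u_2v_1)$.
Since $\kappa$ is bilinear, the rule $(u,m)(v,n)=(u+v,\,m+n+\kappa(u,v))$
defines a group $H$ on $\mathbb F_2^3\times\mathbb F_2^3$. The commutator of
$(u,m)$ and $(v,n)$ is $(0,u\times v)$, so $H$ meets the requirements of
Section \ref{Sc:Forms}. As $\det(u,v,w)=(u\times v)\cdot w$, the pairing
$\beta$ is the dot product when $A$ is written additively. With
$T=\mathbb F_2^3\times 0$ and trivial $\tau$, we obtain the loop
\begin{displaymath}
    (u,m,a)*(v,n,b)=(u+v,\ m+n+\kappa(u,v),\ a+b+m\cdot v)
\end{displaymath}
on $\mathbb F_2^3\times\mathbb F_2^3\times\mathbb F_2$.

\subsection{Counting isomorphism classes}

Random sampling in \cite{DV1} suggested that there are at least $2500$
nonisomorphic examples of order $128$. When all $\tau$ are allowed, a crude
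orbit estimate proves much more. (For orbit counting of central extensions in
general, see \cite{IN}.)

\begin{proposition}\label{Pr:Count}
We have $Z(Q_\tau)=A$, so $Q_\tau$ determines $H$ up to isomorphism. For fixed
$H$ and $T$, the $2^{49}$ loops $Q_\tau$ fall into more than $6\cdot 10^6$
isomorphism classes.
\end{proposition}
\begin{proof}
The image $m$ in $H$ of a central element of $Q_\tau$ lies in $Z(H)=M$, and
$\beta(m,-)$ is trivial by \eqref{Eq:Center}. Under $\beta$, the basis
$[e_2,e_3]$, $[e_1,e_3]$, $[e_1,e_2]$ is dual to $e_1M$, $e_2M$, $e_3M$. Hence
$m=1$ and $Z(Q_\tau)=A$.

Fix one of the loops, $Q_\sigma$. If a permutation $\theta$ of $G$ is an
isomorphism from $Q_\sigma$ onto some $Q_\tau$, then $\theta$ determines
$\tau$. So it suffices to bound the number of such $\theta$. Each of them fixes
both elements of $A$, induces an automorphism of $H$, and therefore preserves
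$N=A\times M$. Since $e_1$, $e_2$, $e_3$ generate $H$, there are at most
$|\mathrm{GL}_3(2)|\cdot|M|^3=168\cdot 2^9$ automorphisms of $H$.

For $n\in N$ we have $x*n=xn$ in both loops, so
$\theta(xn)=\theta(x)\theta(n)$. Thus $\theta$ is determined by its values on
the seven nonidentity elements of $T$ and on three generators of $M$. Once the
induced automorphism is given, there are at most two choices for each of these
ten values. An isomorphism class therefore contains at most $168\cdot 2^{19}$
of our loops, and $2^{49}/(168\cdot 2^{19})=2^{27}/21>6\cdot 10^6$.
\end{proof}

\section{Open problems}\label{Sc:Open}

Proposition \ref{Pr:Count} is only a lower bound, and Lemma \ref{Lm:Shape} does
not say which mappings of the shape \eqref{Eq:Shape} are inner. The
computations of \cite{DV1} show that $|\inn Q_\tau|$ varies with $\tau$. We
leave two questions unanswered.

\begin{problem}
Consider the loops $Q_\tau$ of order $128$ from Section \emph{\ref{Sc:Examples}}.
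\begin{enumerate}
\item[(i)] What is the exact number of their isomorphism classes?
\item[(ii)] Which integers occur as the order of $\inn Q_\tau$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{9}

\bibitem{Bruck} R.~H.~Bruck, \emph{Contributions to the theory of loops},
Trans. Amer. Math. Soc. \textbf{60} (1946), 245--354.

\bibitem{Csorgo} P.~Cs\"org\H{o}, \emph{Abelian inner mappings and nilpotency
class greater than two}, European J. Combin. \textbf{28} (2007), 858--867.

\bibitem{DK} A.~Dr\'apal and M.~Kinyon, \emph{Buchsteiner loops: associators
and constructions}, arXiv:0812.0412.

\bibitem{DV1} A.~Dr\'apal and P.~Vojt\v{e}chovsk\'y, \emph{Explicit
constructions of loops with commuting inner mappings}, European J. Combin.
\textbf{29} (2008), 1662--1681; arXiv:1509.05706.

\bibitem{DV2} A.~Dr\'apal and P.~Vojt\v{e}chovsk\'y, \emph{Small loops of
nilpotency class three with commutative inner mapping groups}, J. Group Theory
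\textbf{14} (2011), no.~4; arXiv:1509.05723.

\bibitem{IN} F.~Iftikhar and G.~P.~Nagy, \emph{Enumeration of nilpotent loops
by orbit counting}, arXiv:2602.17788.

\bibitem{KVV} M.~Kinyon, R.~Veroff and P.~Vojt\v{e}chovsk\'y, \emph{Loops with
abelian inner mapping groups: an application of automated deduction}, in
Automated Reasoning and Mathematics, Lecture Notes in Comput. Sci.
\textbf{7788}, Springer, 2013; arXiv:1509.05468.

\bibitem{NV} G.~P.~Nagy and P.~Vojt\v{e}chovsk\'y, \emph{Moufang loops with
commuting inner mappings}, J. Pure Appl. Algebra \textbf{213} (2009),
2177--2186.

\end{thebibliography}

\end{document}
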